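\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\def\proof{\noindent\textbf{Proof.}~~}
\def\eop{~~$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\begin{document}
\title{\bf\Large Instability of nonradial standing waves\\ for nonlinear scalar field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small We study the dynamics near sign-changing solutions of $-\Delta u=f(u)-\mu u$ in $\R^N$, viewed as standing waves of the nonlinear Schr\"odinger equation. In the mass subcritical case and for $N\geq4$, Jeanjean and Lu found a nonradial normalized solution by minimization and asked whether it is orbitally unstable. We prove that it is linearly and orbitally unstable whenever $f'$ is H\"older continuous and $f(t)/t$ is nondecreasing for $t>0$. This covers all subcritical powers, all masses and all $N\geq4$. For a class of nonlinearities containing these powers, we also prove that all but finitely many of their minimax solutions are unstable and that, for $N\geq2$, so is every solution made of two or more distant bumps, whatever their number, signs and positions. The instability holds modulo all phase changes, translations and rotations.}

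\section{Introduction}\label{sect:intro}

Given $m>0$, we are concerned with the real solutions of
\begin{equation*}\tag{$P_m$}\label{problem}
\left\{\begin{aligned}
-\Delta u&=f(u)-\mu u\quad\text{in}~\R^N,\\
\|u\|^2_{L^2(\R^N)}&=m,\qquad u\in H^1(\R^N),
\end{aligned}\right.
\end{equation*}
where $N\geq2$ and $\mu$ is a Lagrange multiplier. They are the critical points of
\[
I(u):=\frac12\int_{\R^N}|\nabla u|^2dx-\int_{\R^N}F(u)dx,\qquad F(t):=\int_0^tf(s)ds,
\]
on $S_m:=\{u\in H^1(\R^N)~|~\|u\|_2^2=m\}$. Extend $f$ to $\mathbb C$ by $f(z):=f(|z|)z/|z|$. Then each solution gives a standing wave $e^{i\mu t}u(x)$ of
\begin{equation}\label{eq:nls}
i\psi_t+\Delta\psi+f(\psi)=0.
\end{equation}
In the mass subcritical case the minimizers of $I$ on $S_m$ form a stable set \cite{CL82,Sh14}. The other critical points are expected to be unstable. Our purpose is to prove this for the main known families of real nonradial solutions.

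We use the following conditions, where $2^*:=2N/(N-2)$ and $2^*:=\infty$ if $N=2$.
\begin{itemize}
\item[$(f1)$] $f\in C^1(\R,\R)$ is odd, $f'(0)=0$, and for some $C>0$, $\alpha\in(0,1)$ and $\beta\in[\alpha,2^*-2)$,
\[
|f'(s)-f'(t)|\leq C|s-t|^\alpha(1+|s|+|t|)^{\beta-\alpha}\qquad\text{for all}~s,t\in\R.
\]
\item[$(f2)$] $\limsup_{t\to+\infty}f(t)/t^{1+4/N}\leq0$, and $F$ takes a positive value.
\end{itemize}
These are the hypotheses of Jeanjean and Lu \cite{JL}, together with the regularity needed to solve and to linearize \eqref{eq:nls}. Under $(f1)$ the Cauchy problem is locally well posed in $H^1$, and solutions can be continued as long as they are bounded in $H^1$, see \cite[Section 4.4]{Ca03}.

Let $u\neq0$ be a real solution of
\begin{equation}\label{eq:free}
-\Delta u=f(u)-\mu u,\qquad u\in H^1(\R^N),\qquad\mu>0.
\end{equation}
We set $W:=f(u)/u$ and $B:=f'(u)-W$, both being $0$ where $u=0$, and
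\[
L_-:=-\Delta+\mu-W,\qquad L_+:=-\Delta+\mu-f'(u)=L_--B.
\]
A \emph{growing mode} of $u$ is a nonzero pair $(v_1,v_2)\in H^2\times H^2$ such that
\[
L_-v_2=\lambda v_1,\qquad -L_+v_1=\lambda v_2\qquad\text{for some}~\lambda>0.
\]
It produces an exponentially growing solution of the linearization of \eqref{eq:nls}. Let
\[
\mathcal R:=\{e^{i\vartheta}v~|~\vartheta\in\R,~v\in H^1(\R^N,\R)\}.
\]
We call $u$ \emph{orbitally unstable} if, for every set $\mathcal K\subset\mathcal R$ which is bounded in $H^1$, there are solutions $\psi_n$ of \eqref{eq:nls} and times $t_n\geq0$ with
\[
\psi_n(0)\to u\quad\text{in}~H^1\qquad\text{and}\qquad\inf_n\dist_{H^1}(\psi_n(t_n),\mathcal K)>0.
\]
The usual definition considers only $\mathcal K=\{e^{i\vartheta}u(\cdot-y)\}$. Ours is stronger, and a slow rotation of $u$ or a drift towards another real solution does not suffice for it. We say that $u$ is \emph{unstable} if it has a growing mode and is orbitally unstable.

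Let now $N\geq4$ and $2\leq M\leq N/2$. Write $x=(x_1,x_2,x_3)\in\R^M\times\R^M\times\R^{N-2M}$ and $\tau x:=(x_2,x_1,x_3)$. As in \cite{JL}, $X_1$ is the space of those $u\in H^1(\R^N)$ which are invariant under $\mathcal O_1:=\mathcal O(M)\times\mathcal O(M)\times\mathrm{id}$ and satisfy $u\circ\tau=-u$. The subspace $X_2$ consists of those which are also radial in $x_3$. By \cite[Theorem 1.1]{JL},
\[
E_m:=\inf_{u\in S_m\cap X_1}I(u)\in(-\infty,0]
\]
is reached for all $m$ larger than some $m^*\geq0$. We call \emph{saddle solution} any solution $u\in X_1$ of \eqref{eq:free} which is positive in $\{|x_1|>|x_2|\}$.

\begin{theorem}\label{theorem:saddle}
Assume that $N\geq4$ and $f$ satisfies $(f1)$.
\begin{itemize}
\item[$(i)$] Let $u$ be a saddle solution and let $f(t)/t$ be nondecreasing on $(0,\|u\|_\infty]$. Then $u$ is unstable, with at least $(M-1)(M+2)$ linearly independent growing modes.
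\item[$(ii)$] If $(f2)$ holds and $f(t)/t$ is nondecreasing on $(0,\infty)$, then for any $m>0$ every minimizer for $E_m$ is unstable.
\item[$(iii)$] If $(f2)$ holds and $f(t)/t$ is nondecreasing on some interval $(0,t_0]$, then for all small $m>0$ every minimizer for $E_m$ is unstable.
\end{itemize}
\end{theorem}

Item $(ii)$ applies to $f(t)=|t|^{p-2}t$ with $2<p<2+4/N$, to sums of such powers, and to saturable nonlinearities such as $t^3/(1+t^2)$. Item $(iii)$ applies to the example of \cite{JL},
\begin{equation}\label{eq:example}
f(t)=|t|^{p-2}t-|t|^{q-2}t,\qquad 2<p<2+\tfrac4N<q<2^*.
\end{equation}

Our second result deals with higher critical points and needs no information on their nodal sets. We assume that, for some $\theta>1$ and $t_0>0$,
\begin{gather}
tf'(t)\geq\theta f(t)>0\qquad\text{for}~0<t\leq t_0,\label{eq:theta}\\
\lim_{t\to0}F(t)/|t|^{2+4/N}=+\infty.\label{eq:key}
\end{gather}
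When $N-2M\neq1$ and \eqref{eq:key} holds, \cite[Theorem 1.2]{JL} provides for each $m>0$ a sequence $\{w_k\}\subset X_2$ of solutions of \eqref{problem} with $I(w_k)<0$ and $I(w_k)\to0$.

\begin{theorem}\label{theorem:high}
Assume that $N\geq4$, $N-2M\neq1$, and $f$ satisfies $(f1)$, $(f2)$, \eqref{eq:theta} and \eqref{eq:key}. Fix $m>0$ and an integer $n\geq1$.
\begin{itemize}
\item[$(i)$] There is $\mu_0>0$ such that every solution $u\in X_2$ of \eqref{problem} with $I(u)\leq0$ and $\mu\leq\mu_0$ is unstable, with at least $n$ linearly independent growing modes.
\item[$(ii)$] Suppose also that $tf(t)<(2+4/N)F(t)$ for $t>0$. Then there is $\varepsilon>0$ such that the same conclusion holds for every solution $u\in X_2$ of \eqref{problem} with $-\varepsilon\leq I(u)\leq0$. In particular $w_k$ is unstable for all large $k$, and the number of its growing modes tends to infinity.
\end{itemize}
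\end{theorem}

The mass subcritical powers and \eqref{eq:example} satisfy all these hypotheses. A third result, Theorem \ref{theorem:bumps} below, needs no symmetry and holds for all $N\geq2$. It shows that every solution close to a sum of at least two distant copies of $\pm U$, where $U$ is a positive solution, is unstable.

Real nonradial solutions of \eqref{eq:free} were first found by Bartsch and Willem \cite{BW93}, in the space $X_2$. For later variational results see \cite{LU04,Me20,JiLuo}. Musso, Pacard and Wei \cite{MPW12} and Ao, Musso, Pacard and Wei \cite{AMPW16} constructed other ones by gluing ground states. The instability of the minimizer for $E_m$ was proposed as an open problem in \cite[Remark 1.1]{JL}, along with that of the other critical points.

The known instability results for excited states are of a different kind. Grillakis \cite{Gr88} and Jones \cite{Jo88} showed how a mismatch between the Morse indices of $L_+$ and $L_-$ produces a growing mode. This yields the linear instability of radial solutions for mass \emph{supercritical} powers, where scaling supplies the extra negative direction. Mizumachi \cite{Mi07} treated complex vortices of large degree in the plane for subcritical powers. Cuccagna \cite{Cu09} gave a conditional argument for the orbital instability of excited states. Ackermann and Weth \cite{AW19} obtained unstable multi-bump normalized solutions in the presence of a periodic potential. We know of no earlier unconditional instability theorem for real nonradial solutions of \eqref{eq:free} in the mass subcritical case.

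We now outline the proofs. The total Morse indices of $L_\pm$ at a saddle solution seem out of reach, so we look for one symmetry sector in which they differ. The right sector consists of the spherical harmonics of degree two in $x_1$. With $r=|x_1|$ and $s=|x_2|$, the proof relies on the two functions
\[
g:=\frac{u_r}{r}-\frac{u_s}{s}\qquad\text{and}\qquad h:=\frac{u}{r^2-s^2}.
\]
We prove that $g\geq4h>0$. This makes $r^2h$ a positive supersolution for $L_-$ in that sector. An exact identity then shows that $r^2g$ is a negative direction for $L_+$. The use of monotonicity properties and of combinations of $u_r$ and $u_s$ follows the spirit of the work of Cabr\'e and Terra \cite{CT10,Cab12} on saddle-shaped solutions of the Allen--Cahn equation, from which we also take the name.

For Theorem \ref{theorem:high} we show that, in high angular momenta, $L_-$ becomes positive well before $L_+$ does. If there are few growing modes, $L_+$ must therefore be nonnegative at a bounded angular momentum. This confines $u$ too strongly when $\mu$ is small. For multi-bump solutions, the absence of growing modes forces a certain interaction matrix to be essentially semidefinite, while the balance of forces makes its weighted trace negligible.

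\begin{remark}
Theorem \ref{theorem:saddle} $(i)$ does not require $(f2)$, so it covers saddle solutions for all powers $2<p<2^*$. For $2<p<2+4/N$, Theorem \ref{theorem:high} and scaling show that, at fixed $\mu$, all solutions in $X_2$ with large $L^2$-norm are unstable.
\end{remark}

\begin{remark}
The problem raised in \cite{JL} is not settled here for every $f$ allowed there. Our proof uses the monotonicity of $f(t)/t$ on the range of $u$, and the case of \eqref{eq:example} with large mass remains open. Theorem \ref{theorem:high} also leaves finitely many of the $w_k$ undecided.
\end{remark}

Section \ref{sect:criterion} contains the instability criterion and Section \ref{sect:prelim} the estimates on which the main results rest. Theorems \ref{theorem:saddle} and \ref{theorem:high} are proved in Section \ref{sect:proofs}. Section \ref{sect:bumps} deals with multi-bump solutions. Integrals are over $\R^N$ unless a domain is indicated.

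\section{An instability criterion}\label{sect:criterion}

In this section $f$ satisfies $(f1)$ and $u\neq0$ solves \eqref{eq:free}. By standard elliptic theory, $u\in C^3(\R^N)$, and $u$ and its derivatives up to order three decay exponentially. So do $W$ and $B$. The operators $L_\pm$ are self-adjoint on $H^2$, with essential spectrum $[\mu,\infty)$. We denote by $Q_\pm$ their quadratic forms on $H^1$.

The first lemma is a form of the criterion of Grillakis \cite{Gr88} and Jones \cite{Jo88}. We include a proof since we cannot assume anything on the kernels of $L_\pm$.

\begin{lemma}\label{lemma:index}
Let $\V$ be a closed subspace of $L^2$ which reduces $L_+$ and $L_-$. Let $n$ be the number of nonpositive eigenvalues of $L_-$ in $\V$, counted with multiplicity. If $Q_+$ is negative definite on a subspace of $\V\cap H^1$ of dimension $n+1$, then $u$ has a growing mode in $\V\times\V$.
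\end{lemma}
\proof Split $\V=\V_-\oplus\V_0\oplus\V_+$ according to the sign of $L_-$. Let $\Pi$ be the orthogonal projection onto $\V':=\V_-\oplus\V_+$, on which $L_-^{-1}$ is bounded. For $\lambda\geq0$,
\[
A_\lambda:=\Pi L_++\lambda^2L_-^{-1}=L_-+\lambda^2L_-^{-1}-\Pi B
\]
is self-adjoint in $\V'$. Since $\Pi B$ is relatively compact, the essential spectrum of $A_\lambda$ lies in $[\mu,\infty)$. Let $e(\lambda)$ be its min-max value of order $1+\dim\V_-$, which is continuous in $\lambda$. The given subspace meets $\V'$ in dimension at least $1+\dim\V_-$, so $e(0)<0$. On $\V_+$ the form of $A_\lambda$ is bounded below by $2\lambda-\|B\|_\infty$, so $e(\lambda)>0$ for large $\lambda$.

Hence $e(\lambda)=0$ for some $\lambda>0$, and there is $v_1\in\V'\cap H^2$, $v_1\neq0$, with $A_\lambda v_1=0$. Then $v_2:=-\lambda^{-1}L_+v_1$ belongs to $\lambda L_-^{-1}v_1+\V_0$. Thus $v_2\in H^2$ and $L_-v_2=\lambda v_1$.\eop

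For the orbit under phases and translations, the next result is due to Georgiev and Ohta \cite{GO12}. We prove the stronger form we need by an iteration in the manner of \cite{SS00}.

\begin{proposition}\label{prop:nonlinear}
If $u$ has a growing mode, then $u$ is orbitally unstable.
\end{proposition}
\proof Identify $\mathbb C$ with $\R^2$ and let $A(v_1,v_2):=(L_-v_2,-L_+v_1)$ in $L^2\times L^2$. Since the potentials are continuous and decay exponentially, the spectrum of $A$ in the open right half-plane consists of finitely many eigenvalues, and $\sigma(e^A)=e^{\sigma(A)}$; see \cite{GJLS00} and \cite[Sections 3 and 4]{GO12}. So the complexification of $A$ has an eigenvalue $\Lambda$ with $\omega:=\re\Lambda>0$ such that
\begin{equation}\label{eq:growth}
\|e^{tA}\|_{L^2\to L^2}\leq C_\nu e^{\nu t}\qquad\text{for all}~\nu>\omega~\text{and}~t\geq0.
\end{equation}
Let $\chi=(\chi_1,\chi_2)\in H^2\times H^2$ be an eigenvector with $\|\chi\|_2=1$. If $\chi_2\in\mathbb Cu$, then $\Lambda\chi_1=L_-\chi_2=0$ and so $\chi=0$, which is absurd. Replacing $\chi$ by $i\chi$ if necessary, we may thus assume that $\re\chi_2\notin\R u$.

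Suppose that the conclusion fails for some bounded $\mathcal K\subset\mathcal R$. Then
\begin{equation}\label{eq:stable}
\psi_n(0)\to u~\text{in}~H^1\quad\Longrightarrow\quad\sup_{t\geq0}\dist_{H^1}(\psi_n(t),\mathcal K)\to0.
\end{equation}
In particular, solutions $\psi$ starting near $u$ exist for all $t\geq0$, and $z:=e^{-i\mu t}\psi-u$ satisfies $\|z(t)\|_{H^1}\leq R$ with $R$ depending only on $\mathcal K$ and $u$.

\smallskip
\textbf{Claim.} There are $C,\kappa>0$ such that, for all these solutions and all $j\geq0$,
\begin{equation}\label{eq:timeone}
\|z(j+1)-e^Az(j)\|_2\leq C\|z(j)\|_2^{1+\kappa}.
\end{equation}

The differential of $f$ on $\R^2$ is
\[
Df(z)=\frac{f(|z|)}{|z|}\,\mathrm{Id}+\Big(f'(|z|)-\frac{f(|z|)}{|z|}\Big)\frac{z\otimes z}{|z|^2}.
\]
Both coefficients satisfy the H\"older bound in $(f1)$ and vanish at $0$, so $Df$ satisfies this bound too. Since $u$ is bounded, we get
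\[
iz_t+\Delta z-\mu z+Df(u)z=\mathcal N_\alpha+\mathcal N_\beta,\qquad|\mathcal N_\gamma|\leq C|z|^{1+\gamma}\quad(\gamma=\alpha,\beta).
\]
Let $q_\gamma>2$ be such that $(q_\gamma,\gamma+2)$ is an admissible pair. On a time interval $J$,
\begin{equation}\label{eq:holder}
\|\mathcal N_\gamma\|_{L^{q_\gamma'}(J,L^{(\gamma+2)'})}\leq C|J|^{1-2/q_\gamma}\|z\|^\gamma_{L^\infty(J,L^{\gamma+2})}\|z\|_{L^{q_\gamma}(J,L^{\gamma+2})}.
\end{equation}
As $\|z\|_{\gamma+2}\leq CR$, we can apply the Strichartz estimates \cite[Section 2.3]{Ca03} on a bounded number of short intervals and absorb the right-hand sides. On $J=[j,j+1]$, this bounds $z$ in $L^\infty(J,L^2)$ and in $L^{q_\gamma}(J,L^{\gamma+2})$ by $C\|z(j)\|_2$. Since $\gamma+2<2^*$, interpolation gives $\|z\|^\gamma_{L^\infty(J,L^{\gamma+2})}\leq C\|z(j)\|_2^\kappa$ for some $\kappa>0$. So \eqref{eq:holder} is at most $C\|z(j)\|_2^{1+\kappa}$. The function $z(t)-e^{(t-j)A}z(j)$ vanishes at $t=j$ and solves the same linear equation with the same source. The Strichartz estimates and Gronwall's lemma now yield \eqref{eq:timeone}.

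\smallskip
\textbf{Conclusion.} Fix $\nu\in(\omega,(1+\kappa)\omega)$. For small $\varepsilon>0$, let $y_n(t):=\varepsilon\re(e^{\Lambda(t-n)}\chi)$, the real part being taken in each component, and let $\psi_n(0):=u+y_n(0)$. Then $\psi_n(0)\to u$ in $H^1$. Take $n$ large, let $z_n:=e^{-i\mu t}\psi_n-u$ and put $a_j:=\varepsilon e^{\omega(j-n)}\geq\|y_n(j)\|_2$. If $j\leq n$ and $\|z_n(l)\|_2\leq2a_l$ for all integers $0\leq l<j$, then \eqref{eq:growth} and \eqref{eq:timeone} give
\[
\|z_n(j)-y_n(j)\|_2\leq C\sum_{l<j}e^{\nu(j-1-l)}a_l^{1+\kappa}\leq C'a_j^{1+\kappa},
\]
with $C'$ independent of $\varepsilon$, $j$ and $n$. If $C'\varepsilon^\kappa\leq1$, this holds by induction up to $j=n$. Thus $e^{-i\mu n}\psi_n(n)=\phi_1+i\phi_2$, where in $L^2$ and uniformly in $n$,
\[
\phi_1=u+O(\varepsilon),\qquad\phi_2=\varepsilon\re\chi_2+O(\varepsilon^{1+\kappa}).
\]
The squared $L^2$-distance from $\phi_1+i\phi_2$ to $\mathcal R$ is $\min_\vartheta\|\phi_2\cos\vartheta-\phi_1\sin\vartheta\|_2^2$. This is the least eigenvalue of the Gram matrix of $(\phi_1,\phi_2)$, so it is at least the determinant divided by the trace. As $u$ and $\re\chi_2$ are linearly independent, it is at least $c\varepsilon^2$ for small $\varepsilon$, with $c>0$ independent of $n$. This contradicts \eqref{eq:stable}.\eop

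We close the section with two standard facts. Suppose that $u$ is radial in a group of variables $y\in\R^d$, $d\geq2$, and put $r:=|y|$. Let $Y=Y(y/r)$ be a real spherical harmonic of degree $\ell$, always normalized so that $Y^2$ has mean value one. The space
\[
\V_Y:=\{\varphi Y~|~\varphi\in L^2(\R^N)~\text{is radial in}~y\}
\]
reduces $L_\pm$. Let $\mathcal C$ be the set of those $\varphi\in C_c^\infty(\{r>0\})$ which are radial in $y$. Since $\{r=0\}$ has zero capacity, $\mathcal CY$ is dense in $\V_Y\cap H^1$. Moreover
\begin{equation}\label{eq:sector}
Q_\pm(\varphi Y)=Q_\pm^\ell(\varphi):=Q_\pm(\varphi)+\ell(\ell+d-2)\int\frac{\varphi^2}{r^2}dx.
\end{equation}

Secondly, let $\Phi>0$ be of class $C^2$ and $V$ be continuous in an open set. Expanding $\int\Phi^2|\nabla(\varphi/\Phi)|^2dx\geq0$, we see that every Lipschitz function $\varphi$ with compact support in this set satisfies
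\begin{equation}\label{eq:super}
\int\big(|\nabla\varphi|^2+V\varphi^2\big)dx\geq\int\frac{-\Delta\Phi+V\Phi}{\Phi}\,\varphi^2dx.
\end{equation}

\section{Preliminary results}\label{sect:prelim}

Throughout this section $N\geq4$ and $(f1)$ holds. We start with some general bounds.

\begin{lemma}\label{lemma:apriori}
Let $u$ solve \eqref{problem} with $I(u)\leq0$. Then $\mu>0$ and
\begin{gather}
\|\nabla u\|_2^2\leq\frac N2\mu m,\qquad\mu m\leq\int f(u)u\,dx\leq\Big(1+\frac N2\Big)\mu m,\label{eq:mu}\\
I(u)=\frac N4\int\Big[f(u)u-\Big(2+\frac4N\Big)F(u)\Big]dx.\label{eq:energy}
\end{gather}
If $\|\nabla u\|_2\leq1$, then $\|u\|_\infty\leq C\|\nabla u\|_2$ with $C=C(f,N)$.
\end{lemma}
\proof The equation and the Poho\v zaev identity \cite{BL83} give
\[
\|\nabla u\|_2^2+\mu m=\int f(u)u\,dx,\qquad\frac{N-2}{2N}\|\nabla u\|_2^2+\frac{\mu m}2=\int F(u)dx.
\]
Hence $I(u)=\frac1N\|\nabla u\|_2^2-\frac12\mu m$, and \eqref{eq:mu} and \eqref{eq:energy} follow. By Kato's inequality, $-\Delta|u|\leq C(1+|u|^\beta)|u|$. If $\|\nabla u\|_2\leq1$, the coefficient is bounded in $L^{2^*/\beta}$ on balls of radius two, and $2^*/\beta>N/2$. The local boundedness of subsolutions \cite[Theorem 4.1]{HL11} gives $\|u\|_\infty\leq C\|u\|_{2^*}\leq C\|\nabla u\|_2$.\eop

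In the rest of the section $u$ is a saddle solution and $f(t)/t$ is nondecreasing on $(0,\|u\|_\infty]$. Then
\begin{equation}\label{eq:B}
B\geq0\qquad\text{and}\qquad B\not\equiv0.
\end{equation}
Indeed, if $B\equiv0$, then $f(t)/t$ is constant on that interval, so $f(u)=0$ and $u=0$. We write
\[
r:=|x_1|,\quad s:=|x_2|,\quad\rho^2:=r^2+s^2,\quad P:=r^2-s^2,\quad\Omega:=\{P>0\},
\]
and we denote by $\xi$ and $\eta$ the first coordinates of $x_1$ and $x_2$. Let
\[
\D:=\frac1r\partial_r-\frac1s\partial_s,\qquad g:=\D u,\qquad h:=\frac uP.
\]
Both $g$ and $h$ are invariant under $\mathcal O_1$ and $\tau$.

The function $u$ vanishes on the cone $\{P=0\}$, and $\nabla P\neq0$ where $\rho>0$. So $h\in C^2(\{\rho>0\})$, and $h>0$ there by Hopf's lemma. The function $g$ is $C^2$ in $\{rs>0\}$. Near $\{r=0\}$ we have $u_r/r=\int_0^1u_{rr}(\lambda r,s,x_3)d\lambda$, and similarly near $\{s=0\}$, so $g$ is Lipschitz on $\R^N$. The mean value theorem also gives $|u|\leq C|r-s|e^{-c|x|}$. Thus, for some $c>0$,
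\begin{equation}\label{eq:decay}
|g|+|\nabla g|+\rho h\leq Ce^{-c|x|}.
\end{equation}
Since $\D P=4$, we have
\begin{equation}\label{eq:gh}
g-4h=P\,\D h.
\end{equation}

Fix a spherical harmonic $Y(x_1/r)$ of degree two and let $H:=r^2Y$. The polynomials $H$, $\xi\eta$ and $P$ are harmonic. For an $\mathcal O_1$-invariant function $v$ we therefore have, in $\{rs>0\}$,
\begin{gather*}
\Delta(Hv)=H\Big(\Delta v+\frac{4v_r}r\Big),\qquad\Delta(\xi\eta v)=\xi\eta\Big(\Delta v+\frac{2v_r}r+\frac{2v_s}s\Big),\\
\Delta(Pv)=P\Delta v+4(rv_r-sv_s).
\end{gather*}
Consequently, wherever the denominators do not vanish,
\begin{equation}\label{eq:three}
\frac{L_\pm(Hv)}H=\frac{L_\pm(\xi\eta v)}{\xi\eta}-2\D v=\frac{L_\pm(Pv)}P+\frac{4s^2}P\D v.
\end{equation}
Now $\xi\eta g=(\eta\partial_\xi-\xi\partial_\eta)u$, so $L_+(\xi\eta g)=0$ by rotation invariance. Also $L_-(Ph)=L_-u=0$. From \eqref{eq:three} and \eqref{eq:gh} we obtain
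\begin{align}
L_+(Hg)&=-2H\,\D g,&L_+(Pg)&=-2\rho^2\D g,\label{eq:plus}\\
L_-(Hh)&=\frac{4s^2}{P^2}H(g-4h),&L_-(\xi\eta h)&=\frac{2\rho^2}{P^2}\xi\eta(g-4h).\label{eq:minus}
\end{align}
We shall use the open sets $\Sigma_\lambda:=\Omega\cap\{\eta>\lambda\}$ for $\lambda\geq0$, and $\Omega':=\Sigma_0\cap\{\xi>0\}$. Like $\Omega$, they are connected because $M\geq2$.

\begin{lemma}\label{lemma:g}
$g>0$ in $\{rs>0\}$.
\end{lemma}
\proof We first show that $\partial_\eta u<0$ in $\Sigma_0$, by the method of moving planes \cite{BN91}. For $\lambda>0$, let $u_\lambda$ be the reflection of $u$ across $\{\eta=\lambda\}$. In $\{\eta>\lambda\}$ this reflection strictly decreases $s$, so $u_\lambda>0$ in $\overline\Omega\cap\{\eta>\lambda\}$. Hence $z_\lambda:=(u-u_\lambda)^+\mathbf 1_{\Sigma_\lambda}$ belongs to $H_0^1(\Sigma_\lambda)$, and $0<u_\lambda<u$ where $z_\lambda>0$. Take a ball $\mathcal B$ such that $|f'|\leq\mu$ on $[0,|u(x)|]$ for all $x\notin\mathcal B$. Testing the equation for $u-u_\lambda$ with $z_\lambda$ and using Sobolev's inequality, we get
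\[
\|\nabla z_\lambda\|_2^2\leq C\int_{\mathcal B}z_\lambda^2dx\leq C\,|\mathcal B\cap\{z_\lambda>0\}|^{2/N}\|\nabla z_\lambda\|_2^2.
\]
Thus $z_\lambda=0$ whenever $|\mathcal B\cap\{z_\lambda>0\}|$ is small, in particular for large $\lambda$.

If $z_{\lambda_0}=0$ for some $\lambda_0>0$, then $u<u_{\lambda_0}$ in $\Sigma_{\lambda_0}$ by the strong maximum principle, since the inequality is strict on $\partial\Omega\cap\{\eta>\lambda_0\}$. By dominated convergence, $|\mathcal B\cap\{z_\lambda>0\}|\to0$ as $\lambda\to\lambda_0$. So the set $\{\lambda>0~|~z_\lambda=0\}$ is open. It is also nonempty and relatively closed, hence equal to $(0,\infty)$. Hopf's lemma on $\Omega\cap\{\eta=\lambda\}$ now gives $\partial_\eta u<0$ in $\Sigma_0$.

Since $L_+\partial_\eta u=0$, it follows from \eqref{eq:super} that $Q_+\geq0$ on $H_0^1(\Sigma_0)$. By \eqref{eq:gh}, $g=4h>0$ on $\{r=s>0\}$, so $\xi\eta g\geq0$ on $\partial\Omega'$. Therefore $\zeta:=(-\xi\eta g)^+\mathbf 1_{\Omega'}$ belongs to $H_0^1(\Omega')$, and $Q_+(\zeta)=0$ because $L_+(\xi\eta g)=0$. So $\zeta$ minimizes $Q_+$ on $H_0^1(\Sigma_0)$ and solves $L_+\zeta=0$ in $\Sigma_0$. It is nonnegative and vanishes for $\xi<0$, hence $\zeta=0$. By symmetry $g\geq0$ everywhere. We conclude by the strong maximum principle for $\xi\eta g$ in $\{\xi>0,~\eta>0\}$.\eop

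\begin{lemma}\label{lemma:minus}
One has $g>4h$ in $\{rs>0,~P\neq0\}$. Moreover, $Q_-(v)>0$ for every nonzero $v\in\V_Y\cap H^1$.
\end{lemma}
\proof Let $Z:=\xi\eta(g-4h)$. By \eqref{eq:decay} and \eqref{eq:gh}, $Z$ is continuous on $\overline{\Omega'}$, vanishes on $\partial\Omega'$ and decays exponentially. Since $L_-=L_++B$, we deduce from \eqref{eq:minus}, \eqref{eq:B} and Lemma \ref{lemma:g} that
\begin{equation}\label{eq:Z}
L_-Z+\frac{8\rho^2}{P^2}Z=B\,\xi\eta g\geq0\qquad\text{in}~\Omega'.
\end{equation}
For $\varepsilon>0$, the function $\zeta:=(-Z-\varepsilon)^+\mathbf 1_{\Omega'}$ has compact support in $\Omega'$. We have $Q_-(\zeta)\geq0$ by \eqref{eq:super} with $\Phi=u$. Testing \eqref{eq:Z} with $\zeta$ gives
\[
Q_-(\zeta)+\int\frac{8\rho^2}{P^2}\zeta(\zeta+\varepsilon)dx\leq\varepsilon\int(W-\mu)\zeta\,dx\leq\varepsilon\|W\|_\infty\|Z\|_{L^1(\Omega')}.
\]
Letting $\varepsilon\to0$, we find $Z\geq0$ in $\Omega'$. The right-hand side of \eqref{eq:Z} is not identically zero, so $Z>0$ in $\Omega'$ by the strong maximum principle. The first assertion follows by symmetry.

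The function $\Phi:=r^2h$ is positive and $C^2$ in $\{r>0\}$, and $\Phi Y=Hh$. By \eqref{eq:minus},
\[
\Big(L_-+\frac{2M}{r^2}\Big)\Phi=b\,\Phi,\qquad\text{where}\quad b:=\frac{4s^2(g-4h)}{P^2h}>0\quad\text{a.e.}
\]
Hence \eqref{eq:sector} and \eqref{eq:super} give $Q_-(v)\geq\int bv^2dx$ for $v\in\mathcal CY$. This extends to $\V_Y\cap H^1$ by density and Fatou's lemma.\eop

\begin{lemma}\label{lemma:plus}
The function $Hg$ belongs to $\V_Y\cap H^1$, and
\[
Q_+(Hg)\leq-2\int BP^2gh\,dx<0.
\]
\end{lemma}
\proof The first assertion follows from \eqref{eq:decay}. Since $M\geq2$, \eqref{eq:decay} also shows that the product of $\D g$ with any polynomial is integrable. We may integrate by parts with \eqref{eq:plus}, because the boundary terms on $\{\min(r,s)=\varepsilon\}$ are $O(\varepsilon^{M-1})$.

Multiply the first identity in \eqref{eq:plus} by $Hg$. As $g\,\D g$ is odd under $\tau$, we get
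\[
Q_+(Hg)=-2\int r^4g\,\D g\,dx=-\int(r^4-s^4)g\,\D g\,dx=-\int\rho^2Pg\,\D g\,dx.
\]
Multiply the second one by $u$. As $L_+u=-Bu$, we get
\[
2\int\rho^2u\,\D g\,dx=\int BuPg\,dx=\int BP^2gh\,dx.
\]
Setting $E:=Pg-4u$, we arrive at the identity
\begin{equation}\label{eq:identity}
Q_+(Hg)=-2\int BP^2gh\,dx-\int\rho^2E\,\D g\,dx.
\end{equation}
The first integral is positive by \eqref{eq:B} and Lemma \ref{lemma:g}. It remains to check that the second one is nonnegative.

We have $\D E=P\,\D g$, and $E\,\D g$ is even under $\tau$. In the coordinates $\rho$, $\sigma:=P/\rho^2$ and $x_3$, one has $\D=4\rho^{-2}\partial_\sigma$. The volume element is $c_M\rho^{2M-1}(1-\sigma^2)^{M/2-1}d\sigma\,d\rho\,dx_3$ with $c_M>0$. Therefore
\[
\int\rho^2E\,\D g\,dx=\int_\Omega\frac{\D(E^2)}\sigma dx=4c_M\iint\rho^{2M-3}\Big(\int_0^1\Theta(\sigma)\,\partial_\sigma(E^2)\,d\sigma\Big)d\rho\,dx_3,
\]
where $\Theta(\sigma):=\sigma^{-1}(1-\sigma^2)^{M/2-1}$ is nonnegative and decreasing. For fixed $\rho>0$ and $x_3$, we have $E=O(\sigma)$ as $\sigma\to0$. So the inner integral equals
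\[
(\Theta E^2)|_{\sigma=1}-\int_0^1\Theta'E^2d\sigma\geq0.
\]
This completes the proof.\eop

\section{Proofs of the main results}\label{sect:proofs}
\subsection{Proof of Theorem \ref{theorem:saddle}}

$(i)$ Let $Y$ be a spherical harmonic of degree two in $x_1$, and let $\V$ consist of the functions in $\V_Y$ which are radial in $x_2$. This space reduces $L_\pm$ and contains $Hg$. By Lemmas \ref{lemma:minus} and \ref{lemma:plus}, we can apply Lemma \ref{lemma:index} with $n=0$. We obtain a growing mode in $\V\times\V$, and $u$ is unstable by Proposition \ref{prop:nonlinear}.

Letting $Y$ run through an orthogonal basis gives $(M-1)(M+2)/2$ growing modes. Composition with $\tau$ commutes with $L_\pm$ and gives as many again. All these modes are mutually orthogonal.

$(ii)$ Let $w$ be a minimizer for $E_m$. By the principle of symmetric criticality it solves \eqref{problem}, and $\mu>0$ by Lemma \ref{lemma:apriori} since $E_m\leq0$. As $w$ is $C^1$ and vanishes on $\{P=0\}$, the function $\widetilde w:=|w|\operatorname{sgn}P$ belongs to $S_m\cap X_1$, and $I(\widetilde w)=I(w)$. So $\widetilde w$ is also a solution, and it is nonnegative in the connected set $\Omega$. The strong maximum principle gives $|w|>0$ in $\Omega$. Thus $w$ or $-w$ is a saddle solution, and Item $(i)$ applies.

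$(iii)$ Again $w$ or $-w$ is a saddle solution. By $(f1)$ and $(f2)$, $F(t)\leq Ct^2+|t|^{2+4/N}$. From $I(w)\leq0$ and the Gagliardo--Nirenberg inequality,
\[
\tfrac12\|\nabla w\|_2^2\leq Cm+C_Nm^{2/N}\|\nabla w\|_2^2.
\]
So $\|\nabla w\|_2^2\leq4Cm$ for small $m$. Lemma \ref{lemma:apriori} then gives $\|w\|_\infty\leq t_0$ for small $m$, and Item $(i)$ applies.\eop

\subsection{Proof of Theorem \ref{theorem:high}}

The main step is to show that a solution with few growing modes is concentrated at the scale $\mu^{-1/2}$.

\begin{lemma}\label{lemma:moment}
Assume $N\geq4$, $N-2M\neq1$, $(f1)$ and \eqref{eq:theta}. Let $u\in S_m\cap X_2$ solve \eqref{eq:free}, with $\|u\|_\infty\leq t_0$. If $u$ has fewer than $n$ linearly independent growing modes, then
\[
\mu\int|x|^2u^2dx\leq C_0m,\qquad\text{where}~C_0=C_0(N,\theta,n).
\]
\end{lemma}
\proof Let $y\in\R^d$ be one of $x_1$, $x_2$ and, if present, $x_3$. Then $2\leq d\leq N$ and $u$ is radial in $y$. Put $r:=|y|$ and $\kappa_\ell:=\ell+d/2-1$, so that $\ell(\ell+d-2)=\kappa_\ell^2-\kappa_0^2$. Since $r^2f'(u)$ is bounded, there is a least integer $j\geq0$ such that $Q_+^j\geq0$ on $\mathcal C$. For $\varphi\in\mathcal C$,
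\begin{align*}
\theta Q_-^\ell(\varphi)-Q_+^j(\varphi)={}&(\theta-1)\int\Big(|\nabla\varphi|^2-\kappa_0^2\frac{\varphi^2}{r^2}+\mu\varphi^2\Big)dx\\
&+(\theta\kappa_\ell^2-\kappa_j^2)\int\frac{\varphi^2}{r^2}dx+\int\big(f'(u)-\theta W\big)\varphi^2dx.
\end{align*}
By Hardy's inequality in $y$ and \eqref{eq:theta}, we get $\theta Q_-^\ell(\varphi)\geq(\theta-1)\mu\|\varphi\|_2^2$ whenever $\theta\kappa_\ell^2\geq\kappa_j^2$. If moreover $\ell<j$, then $Q_+^\ell$ takes a negative value. In that case Lemma \ref{lemma:index} provides a growing mode in $\V_Y\times\V_Y$, for $Y$ of degree $\ell$.

Choose $J=J(N,\theta,n)\geq n$ such that $\theta\kappa_{l-n}^2\geq\kappa_l^2$ for all $l>J$. If $j>J$, the degrees $\ell=j-n,\dots,j-1$ give $n$ orthogonal growing modes, which is excluded. So $j\leq J$.

Take $Y$ of degree $J$. Then $Q_+\geq0$ on $\V_Y\cap H^1$, and this space contains $ruY$. Testing $L_-u=0$ with $r^2u$ gives $Q_-(ru)=\int|\nabla r|^2u^2dx=m$. Since $B\geq(\theta-1)W$, we obtain
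\[
0\leq Q_+(ruY)\leq m+J(J+d-2)m-(\theta-1)\int r^2Wu^2dx.
\]
The identity $Q_-(ru)=m$ also gives $\mu\int r^2u^2dx\leq m+\int r^2Wu^2dx$. We combine these two inequalities and sum over the groups of variables.\eop

\noindent\textbf{Proof of Theorem \ref{theorem:high}.} $(i)$ By Proposition \ref{prop:nonlinear}, it suffices to count growing modes. If the statement fails, there are solutions $(u_k,\mu_k)$ in $S_m\cap X_2$ with $I(u_k)\leq0$ and $\mu_k\to0^+$, each having fewer than $n$ independent growing modes. Lemma \ref{lemma:apriori} gives $\|u_k\|_\infty\to0$. By Lemma \ref{lemma:moment}, for large $k$ at least half of the mass of $u_k$ lies in the ball of radius $(2C_0/\mu_k)^{1/2}$. H\"older's inequality then gives
\[
\int|u_k|^{2+4/N}dx\geq c\mu_k,
\]
with $c>0$ independent of $k$. By \eqref{eq:theta}, $f$ is increasing on $[0,t_0]$, so $tf(t)\geq F(t)$ there. Using \eqref{eq:key} and $\|u_k\|_\infty\to0$, we conclude that $\mu_k^{-1}\int f(u_k)u_k\,dx\to+\infty$. This contradicts \eqref{eq:mu}.

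$(ii)$ By Item $(i)$, we only have to show that $\mu_k\to0$ along any sequence of solutions $u_k\in S_m\cap X_2$ with $I(u_k)\leq0$ and $I(u_k)\to0$. Such a sequence is bounded in $H^1$, since $I$ is coercive on $S_m$ \cite[Lemma 3.1]{JL}. The embedding $X_2\hookrightarrow L^p$ is compact for $2<p<2^*$ \cite{Li82}. Moreover $|tf(t)|+|F(t)|\leq C(|t|^{2+\alpha}+|t|^{2+\beta})$. Along any subsequence converging weakly to some $u$, we can therefore pass to the limit in \eqref{eq:energy}:
\[
\int\Big[f(u)u-\Big(2+\frac4N\Big)F(u)\Big]dx=0.
\]
Hence $u=0$, and $\mu_km\leq\int f(u_k)u_k\,dx\to0$.\eop

\section{Multi-bump solutions}\label{sect:bumps}

We finally consider solutions obtained by gluing. No symmetry or nondegeneracy is assumed, and we normalize $\mu=1$.

\begin{theorem}\label{theorem:bumps}
Assume that $N\geq2$ and $f$ satisfies $(f1)$. Let $U$ be a positive radial solution of \eqref{eq:free} with $\mu=1$, and let \eqref{eq:theta} hold with some $t_0>\|U\|_\infty$. Then there is $\delta>0$ with the following property. If $u$ solves \eqref{eq:free} with $\mu=1$ and
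\begin{equation}\label{eq:close}
\Big\|u-\sum_{i=1}^K\sigma_iU(\cdot-z_i)\Big\|_\infty\leq\delta,\qquad\min_{i\neq j}|z_i-z_j|\geq\frac1\delta
\end{equation}
for some $K\geq2$, $\sigma_i\in\{-1,1\}$ and $z_i\in\R^N$, then $u$ is unstable.
\end{theorem}

The solutions of \cite{MPW12} and \cite{AMPW16} have the form \eqref{eq:close} when their spacing parameter is large; see also \cite[Section 2]{AMW}. Their number of bumps grows with this parameter, so it matters that $\delta$ does not depend on $K$.

Below, constants do not depend on $u$, $K$, the signs or the points, and $o(1)$ tends to zero with $\delta$, uniformly in these data and in the indices. Let
\begin{gather*}
r_{ij}:=|z_i-z_j|,\qquad\ell_i:=\min_{j\neq i}r_{ij},\qquad d(x):=\min_i|x-z_i|,\\
V_i:=\{x~|~|x-z_i|=d(x)\},\qquad f_i:=f(u)\mathbf 1_{V_i}.
\end{gather*}
Let $G$ be the decaying fundamental solution of $-\Delta+1$, so that $u=\sum_iG*f_i$. Recall that $G$ is positive and radial, that $G,\nabla G\in L^1$, and that $G(r)\sim-G'(r)\sim c_Nr^{-(N-1)/2}e^{-r}$ as $r\to\infty$. We measure errors against
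\[
\mathcal E:=\sum_{i\neq j}r_{ij}G(r_{ij})\geq\sum_i\ell_iG(\ell_i)>0.
\]
The points $z_j$ are at mutual distance at least one. Counting them in shells, we get
\begin{equation}\label{eq:count}
\sum_{j:\,|x-z_j|\geq R}(1+|x-z_j|)e^{-a|x-z_j|}\leq C_a(1+R)^Ne^{-aR}\qquad(a>0,~R\geq0,~x\in\R^N).
\end{equation}

\begin{lemma}\label{lemma:interaction}
There are $c_0>0$ and $\gamma\in(0,1)$ such that, for small $\delta$, one has $\|u\|_\infty\leq t_0$ and
\begin{gather}
0\leq W\leq Ce^{-\gamma d},\qquad|G*f_j|(x)\leq Ce^{-|x-z_j|},\label{eq:tails}\\
\int f_i\,(G*f_j)dx=(c_0+o(1))\sigma_i\sigma_jG(r_{ij})\qquad(i\neq j),\label{eq:interaction}\\
\sum_{i\neq j}\sigma_i\sigma_jr_{ij}G(r_{ij})=o(\mathcal E).\label{eq:balance}
\end{gather}
\end{lemma}
\proof By \eqref{eq:close} and \eqref{eq:count}, $u=\sigma_iU(\cdot-z_i)+o(1)$ uniformly on $V_i$. In particular $\|u\|_\infty\leq t_0$ and $W\geq0$. Given $a\in(0,1)$, there is $R$ such that $W\leq1-a^2$ on $\{d\geq R\}$ for small $\delta$. On this set $\sum_ie^{-a|x-z_i|}$ is a supersolution for $L_-$. The maximum principle and \eqref{eq:count} give $|u|\leq C(1+d)^Ne^{-ad}$. Recall that $|f(t)|\leq C|t|^{1+\alpha}$ for $|t|\leq t_0$. Fixing $a$ close to one, we find $\gamma\in(0,1)$ such that
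\[
W\leq Ce^{-\gamma d},\qquad|f(u)|\leq Ce^{-(1+\gamma)d},\qquad|F(u)|\leq Ce^{-(2+\gamma)d}.
\]
This implies \eqref{eq:tails}.

With $z:=z_i-z_j$, the integral in \eqref{eq:interaction} is
\[
\iint f_i(z_i+y)f_j(z_j+y')\,G(z+y-y')\,dy\,dy'.
\]
The region $|z+y-y'|\leq1$ contributes $O(e^{-(1+\gamma/2)|z|})=o(G(z))$. Outside it,
\[
G(z+y-y')\leq CG(z)(1+|y-y'|)^{(N-1)/2}e^{|y-y'|}.
\]
Locally uniformly, $G(z+y-y')/G(z)=e^{-(y-y')\cdot z/|z|}+o(1)$ and $f_i(z_i+\cdot)=\sigma_if(U)+o(1)$. Dominated convergence gives \eqref{eq:interaction} with $c_0:=(\int f(U)e^{y_1}dy)^2$. This is the classical interaction estimate, compare \cite{BLi90}. The same argument for $\nabla G$ gives
\begin{equation}\label{eq:force}
\Psi_{ij}:=(z_i-z_j)\cdot\int f_i\,(\nabla G*f_j)dx=-(c_0+o(1))\sigma_i\sigma_jr_{ij}G(r_{ij}).
\end{equation}

We now compute $\sum_iz_i\cdot\int f_i\nabla u\,dx$ in two ways. Since $\nabla G$ is odd, it equals $\frac12\sum_{i\neq j}\Psi_{ij}$. By the divergence theorem in each polyhedron $V_i$, it also equals
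\[
-\frac12\sum_{i\neq j}r_{ij}\int_{V_i\cap V_j}F(u)\,dS.
\]
On $V_i\cap V_j$ we have $d=|x-z_i|\geq r_{ij}/2$, so the surface integral is $O(e^{-(1+\gamma/4)r_{ij}})=o(G(r_{ij}))$. Together with \eqref{eq:force}, this proves \eqref{eq:balance}.\eop

\noindent\textbf{Proof of Theorem \ref{theorem:bumps}.} By Proposition \ref{prop:nonlinear}, it suffices to find a growing mode. Suppose that there is none, and consider the compact self-adjoint operator
\[
T:=W^{1/2}(-\Delta+1)^{-1}W^{1/2}\qquad\text{in}~L^2.
\]
By the Birman--Schwinger principle, the number of nonpositive eigenvalues of $L_-$ is the number of eigenvalues of $T$ in $[1,\infty)$. Since $L_+\leq-\Delta+1-\theta W$, the Morse index of $L_+$ is at least the number of eigenvalues of $T$ in $(1/\theta,\infty)$. By Lemma \ref{lemma:index}, $T$ has no eigenvalue in $(1/\theta,1)$. As in Temple's inequality, we express this as
\[
S:=(T-1)(T-1/\theta)=(T-1)^2+(1-1/\theta)(T-1)\geq0.
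\]

Let $e_i:=W^{1/2}u\mathbf 1_{V_i}$, $a_{ij}:=\langle(T-1)e_i,e_j\rangle$ and $\varepsilon_i:=\|(T-1)e_i\|_2^2$. We have $Te_i=W^{1/2}(G*f_i)$ and $(T-1)\sum_je_j=0$. So $\sum_ja_{ij}=0$, and for $i\neq j$ the number $a_{ij}$ is the integral in \eqref{eq:interaction}. Put
\[
b_i:=\langle Se_i,e_i\rangle+\varepsilon_i=2\varepsilon_i+(1-1/\theta)a_{ii}\geq0.
\]
The Cauchy--Schwarz inequalities for $S$ and $(T-1)^2$ give $(1-1/\theta)|a_{ij}|\leq(b_i+b_j)/2$. Hence
\begin{equation}\label{eq:CS}
G(r_{ij})\leq C(b_i+b_j)\qquad\text{for}~i\neq j.
\end{equation}

Call $i\neq j$ \emph{neighbors} if $r_{ij}\leq\ell_i+\sqrt{\ell_i}$ and $r_{ij}\leq\ell_j+\sqrt{\ell_j}$. By \eqref{eq:count},
\[
\sum_{j:\,r_{ij}>\ell_i+\sqrt{\ell_i}}r_{ij}G(r_{ij})\leq C\ell_i^Ne^{-\ell_i-\sqrt{\ell_i}}=o(\ell_iG(\ell_i)).
\]
So the pairs which are not neighbors contribute $o(\mathcal E)$ to $\mathcal E$. It follows that
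\begin{equation}\label{eq:weights}
\sum_{i\neq j}(r_{ij}-\ell_i)G(r_{ij})=o(\mathcal E).
\end{equation}
If $j$ and $j'$ are distinct neighbors of $i$, then $r_{ij}\leq2\ell_i$ and $r_{jj'}\geq\ell_j\geq r_{ij}/2\geq\ell_i/2$. Comparing volumes, we see that each $i$ has at most $9^N$ neighbors.

\smallskip
\textbf{Claim.} $\sum_i\ell_ib_i=o(\mathcal E)$.

By \eqref{eq:interaction}, \eqref{eq:weights} and \eqref{eq:balance},
\[
\sum_i\ell_ia_{ii}=-\sum_{i\neq j}\ell_ia_{ij}=-c_0\sum_{i\neq j}\sigma_i\sigma_jr_{ij}G(r_{ij})+o(\mathcal E)=o(\mathcal E).
\]
It remains to estimate $\varepsilon_i$. The function $(T-1)e_i$ equals $W^{1/2}(G*f_i)$ outside $V_i$, and $-W^{1/2}\sum_{j\neq i}G*f_j$ in $V_i$. Set $d'(x):=|x-z_i|$ outside $V_i$, and $d'(x):=\min_{j\neq i}|x-z_j|$ in $V_i$. In both cases $d+d'\geq\ell_i$, $d'\geq\ell_i/2$ and $d'\geq|x-z_i|$. Hence
\[
\gamma d+2d'\geq\gamma\ell_i+(2-\gamma)d'\geq\Big(1+\frac\gamma4\Big)\ell_i+\frac\gamma2d'.
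\]
From \eqref{eq:tails} and \eqref{eq:count} we obtain
\[
|(T-1)e_i|^2\leq C(1+d')^{2N}e^{-\gamma d-2d'}\leq Ce^{-(1+\gamma/4)\ell_i}e^{-\gamma|x-z_i|/4}.
\]
So $\varepsilon_i=o(G(\ell_i))$ and $\sum_i\ell_i\varepsilon_i=o(\mathcal E)$. The Claim is proved.

\smallskip
\textbf{Conclusion.} For neighbors we have $r_{ij}\leq2\min\{\ell_i,\ell_j\}$. By \eqref{eq:CS} and the Claim,
\[
(1-o(1))\mathcal E=\sum_{\text{neighbors}}r_{ij}G(r_{ij})\leq C\sum_{\text{neighbors}}(\ell_ib_i+\ell_jb_j)\leq C\sum_i\ell_ib_i=o(\mathcal E).
\]
This is impossible for small $\delta$.\eop

\end{document}
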